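\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\CR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathbb{N}}
\newcommand{\CZ}{\mathbb{Z}}
\newcommand{\CT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title[A Tauberian Theorem and the Norm Continuity Problem]{A Tauberian Theorem and the Norm Continuity Problem for Transition Semigroups}
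\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a transition semigroup can be read off from the singularities and the size of its Laplace transform. Consider a bounded positive semigroup on an arbitrary Banach lattice whose Laplace transform has a pole with rank one residue at the origin. We prove that the spectrum alone determines the rate at which smooth orbits approach equilibrium, as it does for a normal semigroup. In particular, the Hilbert space theorem of Borichev and Tomilov holds for such semigroups, with no logarithmic loss. In the opposite direction, we construct a L\'evy process on the circle whose Laplace transform decays along the imaginary axis at any prescribed sublogarithmic rate, although its transition semigroup is nowhere norm continuous. This settles Pazy's norm continuity problem for positive semigroups on $L^1$ and on spaces of continuous functions, with the optimal rate. The same method settles the problem for contraction semigroups on $L^p$, $p\neq2$.
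\end{abstract}

\maketitle

\section{Introduction}
The transition semigroup $\bT$ of a Markov process is rarely known explicitly. One usually has better access to its Laplace transform $R(\lambda)=(\lambda-\cA)^{-1}$, which solves a stationary equation. {\sc Kunze} \cite{kunze} constructed this transform without assuming strong continuity, in the framework of norming dual pairs, and gave conditions under which it determines $\bT$.

To make use of such a uniqueness theorem one needs estimates. How fast does $\bT$ converge to equilibrium, and how regular is it, given the singularities and the size of $R(\lambda)$? On a Hilbert space, Plancherel's theorem leads to sharp answers. For the supremum norm and the total variation norm this tool is missing, and one may hope that positivity takes its place. We show that it does so for the first question, where it yields even more than Hilbert space geometry, and that it is of no help for the second.\medskip

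Let us describe the first question. Suppose that $\bT$ is bounded and that $0$ is a pole of $R$, with residue $P$. The convergence of smooth orbits is measured by $\|T(t)R(1)-P\|$. If $R$ has no other singularity on the imaginary axis and $\|R(is)\|=O(|s|^\alpha)$, then this quantity is $O((\log t/t)^{1/\alpha})$ by a theorem of {\sc Batty} and {\sc Duyckaerts} \cite{bd}. {\sc Borichev} and {\sc Tomilov} \cite{bt} proved that the logarithm is necessary on general Banach spaces and superfluous on Hilbert spaces. Their Hilbert space theorem was extended to a large class of rates by {\sc Rozendaal}, {\sc Seifert} and {\sc Stahn} \cite{rss}. For results which use the geometry of other spaces, see \cite{rv}. All these theorems require resolvent estimates. For a normal semigroup, on the other hand, it suffices to locate the spectrum, cf.\ \cite{beps}, since then $\|T(t)R(1)-P\|$ equals
\begin{equation}\label{eq.rho}
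\rho(t):=\sup\Big\{\frac{e^{t\Re\lambda}}{|1-\lambda|}\,:\,\lambda\in\sigma(\cA)\setminus\{0\}\Big\}.
\end{equation}

Our first main result (Theorem \ref{t.decay}) states that positive semigroups behave in the same way. If $\bT$ is positive, $P$ has rank one and $\sigma(\cA)\ne\{0\}$, then
\[ \rho(t)\le\|T(t)R(1)-P\|\le C\rho(ct)\qquad(t\geq0) \]
for suitable $c,C>0$. The Banach lattice is arbitrary, strong continuity is not needed, and no regularity of the rate is assumed. The Borichev--Tomilov theorem for such semigroups is a special case (Corollary \ref{c.bt}).

The proof rests on a quantitative Perron--Frobenius theorem (Theorem \ref{t.strip}). For an irreducible semigroup with a pole at $0$, it is classical that the spectrum \emph{on} the imaginary axis is a group consisting of simple poles, see \cite[C-III.3]{nagel}. We show that in a whole \emph{strip} around the axis the spectrum consists of uniformly separated simple poles, that the resolvent grows only linearly near them, and that they form an approximate group. The closest earlier results we know are those of {\sc R\"abiger} and {\sc Wolff} \cite{rw} on the spectrum of dominated operators. We also use domination, and we need estimates which are uniform in the frequency.\medskip

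The second question goes back to {\sc Pazy}, see \cite[Section 2.3]{pazy}. If a $C_0$-semigroup is norm continuous for $t>0$, then
\begin{equation}\label{eq.pazy}
\|R(\omega+is)\|\to0\quad\text{as }|s|\to\infty,\qquad\text{for all large }\omega .
\end{equation}
The \emph{norm continuity problem} asks for the converse. For a transition semigroup, a positive answer would allow us to pass compactness and the strong Feller property from the Laplace transform to the semigroup. The converse holds on Hilbert spaces, by {\sc You} \cite{you}, and for positive semigroups on $L^p$, $1<p<\infty$, by {\sc Goersmeyer} and {\sc Weis} \cite{gw}. Counterexamples were found by {\sc M\'atrai} \cite{matrai} and, with decay arbitrarily close to logarithmic, by {\sc Chill} and {\sc Tomilov} \cite{ct}. These live on spaces built for the purpose. As far as we know, the problem has remained open for Markov semigroups, and for general semigroups on $L^p$, $p\ne2$.

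We answer it negatively in both cases. In Theorem \ref{t.levy} the counterexample is a L\'evy process on the circle, and every rate of decay not excluded by Pazy's logarithmic criterion for differentiability is attained. The same process shows that the factor $R(1)$ in our first result cannot be dropped. In Theorem \ref{t.lp} we obtain a contraction semigroup on $L^p$. Both examples come from one observation: adding a large drift to a convolution semigroup does not change the norms of its operators, but it forces the resolvent to obey the bound valid on $L^2(\CR)$, up to a factor $5$.

\subsection*{Notation}
All Banach spaces are complex. For a measurable space $E$ we write $B_b(E)$ and $\mathcal M(E)$ for the bounded measurable functions and the complex measures, with the supremum norm and the total variation norm. The operator $x\mapsto\ell(x)v$ is denoted by $v\otimes\ell$. We put $\sup\emptyset=0$ in \eqref{eq.rho}, and $\CT=\CR/2\pi\CZ$. For Banach lattices we refer to \cite{schaefer}.

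\section{Positive Semigroups on Norming Dual Pairs}\label{s.prelim}

A norming dual pair $(X,Y)$ consists of a Banach space $X$ and a closed norming subspace $Y$ of $X^*$.

\begin{defn}
A norming dual pair $(X,Y)$ is a \emph{lattice pair} if $X$ is a Banach lattice and $Y$ is an ideal in $X^*$.
\end{defn}

The basic examples are $(B_b(E),\mathcal M(E))$, its weighted versions, and $(X,X^*)$ for any Banach lattice $X$.

Until the end of Section \ref{s.decay}, $(X,Y)$ is a lattice pair and $\bT=(T(t))_{t\ge0}$ is a semigroup of positive operators with $\|T(t)\|\le M$ which is \emph{integrable} in the sense of \cite[Definition 5.1 and Proposition 5.2]{kunze}. That is, the operators $T(t)$ are $\sigma(X,Y)$-continuous, the functions $\dual{T(\cdot)x}{y}$ are measurable, and for $\Re\lambda>0$ there is a $\sigma(X,Y)$-continuous operator $R(\lambda)$ with
\begin{equation}\label{eq.laplace}
\dual{R(\lambda)x}{y}=\int_0^\infty e^{-\lambda t}\dual{T(t)x}{y}\,dt\qquad(x\in X,\ y\in Y).
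\end{equation}
This covers every bounded positive $C_0$-semigroup, with $Y=X^*$. By Fubini's theorem it also covers every jointly measurable Markov transition function.

We recall some facts from \cite[Propositions 5.2 and 5.7]{kunze} and \cite[Appendix A]{haase}. The operators $R(\lambda)$ commute with $\bT$ and satisfy $\|(\Re\lambda)^nR(\lambda)^n\|\le M$. They form the resolvent of a possibly multivalued operator $\cA$, and we keep the notation $R(\lambda)=(\lambda-\cA)^{-1}$ for all $\lambda\notin\sigma(\cA)$. Given $\mu\notin\sigma(\cA)$, we have $\lambda\notin\sigma(\cA)$ if and only if $I-(\mu-\lambda)R(\mu)$ is invertible, and then
\begin{equation}\label{eq.neumann}
R(\lambda)=R(\mu)\big(I-(\mu-\lambda)R(\mu)\big)^{-1}.
\end{equation}
In particular, $\|R(\mu)\|\geq\dist(\mu,\sigma(\cA))^{-1}$. Finally,
\begin{equation}\label{eq.ftc}
(T(t)-I)R(\mu)=\int_0^tT(r)(\mu R(\mu)-I)\,dr ,
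\end{equation}
where the integral is understood as in \eqref{eq.laplace}. Hence $t\mapsto T(t)R(\mu)$ is Lipschitz continuous in the operator norm.

\begin{lem}\label{l.dom}
We have $|R(a+is)x|\le R(a)|x|$ for $a>0$, $s\in\CR$ and $x\in X$.
\end{lem}

\begin{proof}
For real $z\in X$ and $y\in Y_+$ we have $\dual{z^-}{y}=\sup\{-\dual{z}{y'}:0\le y'\le y\}$. As $Y$ is an ideal which separates points, an element of $X$ is therefore positive as soon as it is nonnegative on $Y_+$. By \eqref{eq.laplace} this applies to $R(a)|x|-\Re(e^{i\theta}R(a+is)x)$. Take the supremum over $\theta$.
\end{proof}

\begin{defn}
We call $\bT$ \emph{Abel ergodic} if, as $a\downarrow0$, the operators $aR(a)$ converge in norm to an operator $P$ of rank one.
\end{defn}

This condition is necessary for the convergence we want to study. Indeed, if $T(t)R(1)\to P$ in norm, then also the Abel means $aR(a)R(1)=\frac{a}{1-a}(R(a)-R(1))$ tend to $P$. For an irreducible $C_0$-semigroup it just says that $0$ is a pole of the resolvent, see \cite[C-III.3]{nagel}.

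\begin{example}\label{ex.doeblin}
Let $\bT$ be given by a Markov transition function. Suppose that the kernel $R(1)$ satisfies Doeblin's condition, i.e.\ $R(1)f\geq(\int f\,d\nu)\one$ for all $f\ge0$ and some positive measure $\nu\neq0$. By Doeblin's theorem, $R(1)^n$ converges in norm to an operator of rank one. Since $aR(a)=\sum_{n\geq0}a(1-a)^nR(1)^{n+1}$ for $0<a<1$, the semigroup is Abel ergodic. Nothing is required of the individual operators $T(t)$.
\end{example}

Let $\bT$ be Abel ergodic. Multiplying \eqref{eq.ftc} by $\mu=a$ and letting $a\downarrow0$, we find $T(t)P=PT(t)=P$. Hence $aR(a)P=P$ and $P^2=P$. As $P$ is positive, we may write
\[ P=u\otimes m,\qquad u\in X_+,\quad m\in X^*_+,\quad \|u\|=m(u)=1,\quad\|m\|\le M . \]
By \cite[Proposition 3.1]{kunze}, $P^*$ leaves $Y$ invariant, so that $m\in Y$.

By Kakutani's theorem we identify the ideal $X_u$ generated by $u$ with a space $C(K)$, $K$ compact, in such a way that $u=\one$. Products of elements of $X_u$ are formed in $C(K)$. There $m$ is a probability measure, and $T(t)$ and $aR(a)$ are positive operators which fix $\one$.

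\begin{lem}\label{l.tools}
\begin{enumerate}
\item[(i)] For $x\in X$ there is $x'\in X$ with $|x'|\le u$ and $|x-x'|=(|x|-u)^+$.
\item[(ii)] If $|h|\le u$, then there is $\ell_h\in Y$ with $\|\ell_h\|\le M$ and $\ell_h(z)=m(\bar hz)$ for all $z\in X_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Represent the ideal generated by $|x|+u$ as a space of continuous functions and put $x'=x\min\{1,u/|x|\}$, with $x'=0$ where $x=0$.

(ii) By the Hahn--Banach theorem, $z\mapsto m(\bar hz)$ has an extension $\ell_h$ to $X$ with $|\ell_h(x)|\le m(|x|)$. Thus $|\ell_h|\le m$, and $\ell_h$ belongs to the ideal $Y$.
\end{proof}

\section{The Laplace Transform Near the Imaginary Axis}\label{s.strip}

The aim of this section is the following quantitative Perron--Frobenius theorem.

\begin{thm}\label{t.strip}
There are constants $\eta>0$ and $C,L\geq1$, depending only on $M$, with the following property. Let $\bT$ be Abel ergodic and choose $a>0$ with $\|aR(a)-P\|\le\eta$. Put $\delta=a/(8L)$ and $\Lambda=\{\lambda\in\sigma(\cA):\Re\lambda\geq-\delta\}$.
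\begin{enumerate}
\item[(i)] The imaginary parts of distinct points of $\Lambda$ differ by at least $a/4$. Every $\lambda\in\Lambda$ is a simple pole of $R$, whose residue $P_\lambda$ has rank one and norm at most $C$.
\item[(ii)] If $\Re\lambda\geq-\delta$ and $\lambda\notin\Lambda$, then
$\|R(\lambda)\|\le C\max\{a^{-1},\dist(\lambda,\sigma(\cA))^{-1}\}$.
\item[(iii)] If $0<\eps\le\delta$ and $\lambda_1,\lambda_2\in\Lambda$ have real parts at least $-\eps$, then there is $\nu\in\sigma(\cA)$ with $|\nu-i\Im(\lambda_1-\lambda_2)|\le L\eps$.
\end{enumerate}
\end{thm}

We prepare the proof with two lemmas. In both, $0<\eta\le1/4$, $s\in\CR$ and
\[ Q:=aR(a),\qquad S:=aR(a+is),\qquad\|Q-P\|\le\eta . \]
Thus $|Sz|\le Q|z|$ for all $z \in X$. The constants implied by $O(\cdot)$ depend only on $M$.

\begin{lem}\label{l.phase}
Let $\|x\|=1$ and $\|Sx-x\|\le\eta$. Then there are $\beta\geq1/2$ and $h\in X$ with
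\[ |h|\le u,\qquad\|\beta^{-1}x-h\|\le4\eta,\qquad m(|h|^2)\geq1-8M\eta . \]
\end{lem}

\begin{proof}
Put $\beta=m(|x|)$. Then
\[ |x|\le Q|x|+|x-Sx|\le\beta u+r,\qquad r:=\big|(Q-P)|x|\big|+|x-Sx| , \]
and $\|r\|\le2\eta$. Taking norms gives $\beta\geq1-2\eta\geq1/2$. Lemma \ref{l.tools}(i), applied to $\beta^{-1}x$, yields $h$ with $|h|\le u$ and $|\beta^{-1}x-h|\le2r$. Hence $m(|h|)\geq1-4M\eta$, and the last assertion follows from $|h|^2\geq2|h|-\one$.
\end{proof}

\begin{lem}\label{l.rankone}
Suppose that $\|Sx-x\|\le\eta$ for some unit vector $x$. If $\eta$ is small enough in terms of $M$, then there is exactly one $w_0$ in the disc $D=\{|w-1|\le1/2\}$ for which $I-w_0S$ is not invertible. Moreover, $\dim\ker(I-w_0S)\le1$ and
\[ \|(I-wS)^{-1}\|=O(|w-w_0|^{-1})\qquad(w\in D\setminus\{w_0\}). \]
\end{lem}

\begin{proof}
Take $h$ from Lemma \ref{l.phase} and let $\ell=\ell_h$. Then
\begin{equation}\label{eq.Sh}
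\|Sh-h\|=O(\eta),\qquad\ell(Sh)=1+O(\eta).
\end{equation}
The main point is that $S^3$ is close to an operator of rank one.

{\it Step 1 --} Let $|z|\le u$. For $k\in K$, the functional $f\mapsto(Qf)(k)$ on $C(K)$ is given by a probability measure $q_k$. By domination, $(Sf)(k)=\int f\theta_k\,dq_k$ for a function $\theta_k$ with $|\theta_k|\le1$. The Cauchy--Schwarz inequality gives
\[ \big|(Sz)(k)-h(k)Q(\bar hz)(k)\big|^2\le\int|\theta_k-h(k)\bar h|^2\,dq_k\le2-2\Re\big(\overline{h(k)}(Sh)(k)\big). \]
Integrating the outer terms with respect to $m$ and using \eqref{eq.Sh}, we obtain $m(|Sz-hQ(\bar hz)|)=O(\sqrt\eta)$. As $\|Q(\bar hz)-\ell(z)u\|\le\eta$, the vector $v=Sz-\ell(z)h$ satisfies $m(|v|)=O(\sqrt\eta)$. It also satisfies $|v|\le2u$, so that
\[ \|Sv\|\le\|Q|v|\|\le m(|v|)+\eta\|v\|=O(\sqrt\eta). \]
Together with \eqref{eq.Sh}, this shows that $\|S^2z-\ell(z)h\|=O(\sqrt\eta)$.

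{\it Step 2 --} Let $f\in X$ with $\|f\|\le1$. Then $|Sf|\le Mu+\big|(Q-P)|f|\big|$. By Lemma \ref{l.tools}(i) we may write $Sf=Mz+r$ with $|z|\le u$ and $\|r\|\le\eta$. Step 1 now yields
\[ S^3=h\otimes\ell S+F,\qquad\|F\|=O(\sqrt\eta). \]

{\it Step 3 --} For small $\eta$, the function $G(w)=(I-w^3F)^{-1}=I+O(\sqrt\eta)$ is holomorphic near $D$. Put
\[ \Delta(w)=1-w^3\ell(SG(w)h)=1-w^3+O(\sqrt\eta). \]
The kernel of $I-w^3S^3$, and hence that of $I-wS$, is contained in the span of $G(w)h$. If $\Delta(w)\neq0$, then $I-w^3S^3$ is invertible, and so is its factor $I-wS$, with
\begin{equation}\label{eq.inverse}
(I-wS)^{-1}=(I+wS+w^2S^2)\Big(G(w)+\frac{w^3}{\Delta(w)}\,G(w)h\otimes\ell SG(w)\Big).
\end{equation}
The polynomial $1-w^3$ has one simple zero in $D$ and modulus at least $1/2$ on $\partial D$. So for small $\eta$ we have $|\Delta|\geq1/4$ on $\partial D$, and by Rouch\'e's theorem $\Delta$ has exactly one zero $w_0$ in $D$, which is simple. The maximum principle for $(w-w_0)/\Delta(w)$ gives $|\Delta(w)|\geq|w-w_0|/4$ on $D$. The asserted estimate follows from \eqref{eq.inverse}.

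Suppose that $I-w_0S$ were invertible. Then $(I-wS)^{-1}$ would be holomorphic on $D$ and $O(1)$ on $\partial D$, whence $\|(I-S)^{-1}\|=O(1)$. For small $\eta$ this contradicts $\|x-Sx\|\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.strip}]
Fix $\eta\le(256M^2)^{-1}$ so small that Lemma \ref{l.rankone} applies. We first prove (i) and (ii) with $\delta_0=a\eta/(2M)$ in place of $\delta$. The constant $L$ will be chosen so large that $\delta\le\delta_0$.

Let $s\in\CR$ and $S=aR(a+is)$. For $\lambda=is+a(1-w)$, formula \eqref{eq.neumann} reads $R(\lambda)=a^{-1}S(I-wS)^{-1}$. There are two cases.

(a) There is a unit vector $x$ with $\|Sx-x\|\le\eta$. By Lemma \ref{l.rankone}, the disc $|\lambda-is|\le a/2$ contains exactly one point $\lambda_s$ of $\sigma(\cA)$, and $\|R(\lambda)\|\le C|\lambda-\lambda_s|^{-1}$ on this disc. So $\lambda_s$ is a simple pole with residue of norm at most $C$. By the resolvent identity, every $x$ in the range of the residue satisfies
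\begin{equation}\label{eq.eigen}
R(\mu)x=(\mu-\lambda_s)^{-1}x\qquad(\Re\mu>0).
\end{equation}
Hence this range lies in $\ker(I-w_0S)$ and has dimension one.

(b) There is no such vector. The spectral radius of $S$ is at most $1$, and boundary points of the spectrum are approximate eigenvalues. Thus $I-S$ is invertible, with inverse of norm at most $1/\eta$. By a Neumann series, the disc $|\lambda-is|\le\delta_0$ misses $\sigma(\cA)$, and $\|R(\lambda)\|\le2M/(a\eta)$ there.

For $|\Re\lambda|\le\delta_0$ we take $s=\Im\lambda$ and obtain (ii), after enlarging $C$. For $\Re\lambda>\delta_0$ we use $\|R(\lambda)\|\le M/\delta_0$. If $\lambda\in\sigma(\cA)$ and $\Re\lambda\geq-\delta_0$, then $s=\Im\lambda$ falls under case (a) and $\lambda=\lambda_s$. As $a/2-\delta_0\geq a/4$, this proves (i).\medskip

To prove (iii), write $s_j=\Im\lambda_j$ and choose unit vectors $x_j$ in the range of $P_{\lambda_j}$. By \eqref{eq.eigen} and \eqref{eq.ftc} we have $T(t)x_j-x_j=\lambda_j\int_0^tT(r)x_j\,dr$, and hence $T(t)x_j=e^{\lambda_jt}x_j$. Also $\|aR(a+is_j)x_j-x_j\|\le\eps/a\le\eta$. Let $h_j$ be associated with $x_j$ as in Lemma \ref{l.phase}. Then
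\[ \|e^{-is_jt}T(t)h_j-h_j\|\le4(M+1)\eta+2\eps t , \]
and consequently
\begin{equation}\label{eq.corr}
1-\Re\big(e^{-is_jt}m(\bar h_j\,T(t)h_j)\big)\le16M^2(\eta+\eps t)\qquad(t\ge0).
\end{equation}

Complex numbers $\alpha_1,\alpha_2$ of modulus at most one satisfy
\begin{equation}\label{eq.elem}
1-\Re(\alpha_1\bar\alpha_2)\le2(1-\Re\alpha_1)+2(1-\Re\alpha_2).
\end{equation}
This follows from $1-\alpha_1\bar\alpha_2=(1-\alpha_1)+(1-\bar\alpha_2)-(1-\alpha_1)(1-\bar\alpha_2)$ and $|1-\alpha_j|^2\le2(1-\Re\alpha_j)$. Put $h=h_1\bar h_2$ and $s=s_1-s_2$. We apply \eqref{eq.elem} to $\alpha_j=e^{-is_jt}\overline{h_j(k)}h_j(k')$, where $k,k'\in K$. We integrate in $k'$ against the probability measure $f\mapsto(T(t)f)(k)$, and then in $k$ against $m$. By \eqref{eq.corr}, the result is
\[ \Re\big(e^{-ist}\ell_h(T(t)h)\big)\geq1-64M^2(\eta+\eps t)\geq\tfrac34-64M^2\eps t . \]
Let $b=256M^2\eps$. Since $\ell_h\in Y$, integration against $be^{-bt}\,dt$ gives
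\[ \Re\ell_h\big(bR(b+is)h\big)\geq\tfrac12,\qquad\text{and so}\qquad\|R(b+is)\|\geq(2Mb)^{-1}. \]
Choose $L\geq256M^2(1+2MC)$. Then $(2Mb)^{-1}>C/a$ because $\eps\le a/(8L)$. Hence (ii) forces $\dist(b+is,\sigma(\cA))\le2MCb$, and $\dist(is,\sigma(\cA))\le L\eps$.
\end{proof}

\section{Convergence to Equilibrium}\label{s.decay}

We can now prove the Tauberian theorem. Recall the function $\rho$ from \eqref{eq.rho}. It is nonincreasing and bounded by $1$.

\begin{thm}\label{t.decay}
Let $\bT$ be a bounded, positive, integrable semigroup on a lattice pair, and assume that $\bT$ is Abel ergodic. Then there are $c,C'>0$ such that
\[ \rho(t)\le\|T(t)R(1)-P\|\le C'\max\{\rho(ct),e^{-ct}\}\qquad(t\geq0). \]
The constants depend only on $M$ and on the number $a$ in Theorem \ref{t.strip}.
\end{thm}

\begin{rem}
If $\sigma(\cA)\neq\{0\}$, then $\rho$ is bounded below by an exponential. The term $e^{-ct}$ can then be omitted, at the price of constants which depend on $\bT$.
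\end{rem}

We need a standard inversion formula, which does not require strong continuity.

\begin{lem}\label{l.inversion}
For $t\geq0$ and real $N\geq1$ we have
\[ T(t)R(1)R(N)=\frac1{2\pi i}\int_{\Re\lambda=1/2}\frac{e^{\lambda t}}{(1-\lambda)(N-\lambda)}R(\lambda)\,d\lambda . \]
\end{lem}

\begin{proof}
Let $\kappa(r)=\int_0^re^{-(r-v)}e^{-Nv}\,dv$ for $r\geq0$ and $\kappa(r)=0$ for $r<0$. Using \eqref{eq.laplace} twice, we get $\dual{T(t)R(1)R(N)x}{y}=\int_0^\infty\kappa(r-t)\dual{T(r)x}{y}\,dr$. By Fourier inversion,
\[ \kappa(r-t)=\frac1{2\pi i}\int_{\Re\lambda=1/2}\frac{e^{\lambda(t-r)}}{(1-\lambda)(N-\lambda)}\,d\lambda . \]
Insert this and apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.decay}]
{\it The lower estimate --} Let $\lambda\in\sigma(\cA)\setminus\{0\}$, so that $(1-\lambda)^{-1}\in\sigma(R(1))$. Consider a maximal commutative algebra of bounded operators containing $\bT$, $R(1)$ and $P$. It has a character $\chi$ with $\chi(R(1))=(1-\lambda)^{-1}$. From $R(1)P=P$ we get $\chi(P)=0$. If we multiply \eqref{eq.ftc}, for $\mu=1$, by $R(1)$, the integrand becomes norm continuous. Applying $\chi$ then gives $\chi(T(t))-1=\lambda\int_0^t\chi(T(r))\,dr$. Hence $\chi(T(t)R(1)-P)=e^{\lambda t}/(1-\lambda)$.\medskip

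{\it The upper estimate --} We use the notation of Theorem \ref{t.strip}, and write $\lesssim$ for inequalities up to constants depending only on $M$ and $a$. We may assume $t>0$. Put
\[ c=\min\Big\{\frac1{4L},\frac\delta8\Big\},\qquad\frac1N=\max\{\rho(ct),e^{-ct}\}. \]
Thus $1\le N\le e^{ct}$. The resolvent identity gives $R(1)-NR(1)R(N)=R(N)(I-R(1))$, which has norm $\lesssim1/N$. It is therefore enough to prove
\begin{equation}\label{eq.goal}
\|NT(t)R(1)R(N)-P\|\lesssim1/N .
\end{equation}

{\it Step 1 --} We shift the contour in Lemma \ref{l.inversion}. Start with the line $\Re\lambda=-\delta/4$. Whenever it meets an open disc of radius $\delta/8$ centered at a point of $\sigma(\cA)$, replace the chord by the left arc of the disc. These discs are disjoint by Theorem \ref{t.strip}(i), as $a/4\geq2\delta$. The resulting path $\Gamma$ lies in $-\delta/2\le\Re\lambda\le-\delta/4$ and has distance at least $\delta/8$ from $\sigma(\cA)$. Its length in any horizontal strip of height one is $\lesssim1$.

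By Theorem \ref{t.strip}(ii) we have $\|R(\lambda)\|\lesssim1$ on $\Gamma$. The same bound holds on horizontal segments joining $\Gamma$ to the line $\Re\lambda=1/2$ whose height has distance at least $a/8$ from $\Im\Lambda$. Such heights tend to $\pm\infty$, and the integrals over these segments tend to zero. Since $|N-\lambda|\geq|1-\lambda|$ on $\Gamma$, the integral over $\Gamma$ contributes to $NT(t)R(1)R(N)$ a term of norm $\lesssim Ne^{-\delta t/4}\le1/N$. All poles to the right of $\Gamma$ belong to $\Lambda$, and the pole at $0$ contributes $P$. As $\|P_\lambda\|\le C$, the residue theorem yields
\begin{equation}\label{eq.residues}
\|NT(t)R(1)R(N)-P\|\lesssim\frac1N+N\sum_{\lambda\in\Lambda\setminus\{0\}}\frac{e^{t\Re\lambda}}{(\Im\lambda)^2}.
\end{equation}

{\it Step 2 --} We show that weakly damped poles are far apart. For an integer $k\geq1$ let $\Lambda_k=\{\lambda\in\Lambda:\Re\lambda\geq-k/t\}$. Take distinct $\lambda_1,\lambda_2\in\Lambda_k$ and put $s=\Im(\lambda_1-\lambda_2)$, so that $|s|\geq a/4$. Theorem \ref{t.strip}(iii) with $\eps=\min\{\delta,k/t\}$ provides $\nu\in\sigma(\cA)$ with
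\[ |\nu-is|\le\min\{a/8,\ Lk/t\}. \]
Thus $\nu\neq0$, $|1-\nu|\lesssim|s|$ and $ct\Re\nu\geq-k/4$. It follows that
\[ \frac1N\geq\rho(ct)\geq\frac{e^{ct\Re\nu}}{|1-\nu|}\gtrsim\frac{e^{-k/4}}{|s|}. \]
So the imaginary parts of the points of $\Lambda_k$ have mutual distance $\gtrsim Ne^{-k/4}$. Since $0\in\Lambda_k$, we conclude that
\[ \sum_{\lambda\in\Lambda_k\setminus\{0\}}(\Im\lambda)^{-2}\lesssim e^{k/2}N^{-2}. \]

{\it Step 3 --} Every $\lambda\in\Lambda$ belongs to a set $\Lambda_k$ for which $e^{t\Re\lambda}\le e^{1-k}$. The sum in \eqref{eq.residues} is therefore $\lesssim\sum_{k\geq1}e^{1-k}e^{k/2}N^{-2}\lesssim N^{-2}$. This proves \eqref{eq.goal}.
\end{proof}

On a Hilbert space, the equivalence of (i) and (ii) below is the theorem of Borichev and Tomilov, applied on $\ker P$. The equivalence with (iii) fails there without positivity, as direct sums of Jordan blocks show.

\begin{cor}\label{c.bt}
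Let $\bT$ be as in Theorem \ref{t.decay} and $\alpha>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\|T(t)R(1)-P\|=O(t^{-1/\alpha})$ as $t\to\infty$;
\item[(ii)] $\sigma(\cA)\cap i\CR=\{0\}$ and $\|R(is)\|=O(|s|^\alpha)$ as $|s|\to\infty$;
\item[(iii)] there is $\gamma>0$ with $\Re\lambda\le-\gamma|1-\lambda|^{-\alpha}$ for all $\lambda\in\sigma(\cA)\setminus\{0\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{t.decay}, (i) holds if and only if $t^{1/\alpha}\rho(t)$ is bounded on $(0,\infty)$. This excludes nonzero imaginary spectral values, and gives (iii) if we take $t=1/|\Re\lambda|$. Conversely, (iii) implies $\rho(t)\le\sup_{r>0}r^{-1}\exp(-\gamma tr^{-\alpha})=O(t^{-1/\alpha})$.

If (iii) holds, then $\dist(is,\sigma(\cA))^{-1}=O(|s|^\alpha)$, and (ii) follows from Theorem \ref{t.strip}(ii). Now assume (ii). It suffices to check (iii) for $\lambda\in\Lambda\setminus\{0\}$. For such $\lambda$ we have $|\Im\lambda|\geq a/4$ and $|\Re\lambda|\geq\|R(i\Im\lambda)\|^{-1}$, which gives the claim.
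\end{proof}

Let us interpret these results for a Markov process $(Z_t)$ as in Example \ref{ex.doeblin}. Here $u=\one$, $m$ is the invariant distribution, and
\[ \|T(t)R(1)-P\|=\sup_{x\in E}\|\mathbb P_x(Z_{t+\tau}\in\cdot\,)-m\| , \]
where $\tau$ is an independent exponential time of mean one. Since $M=1$, the constants in Theorem \ref{t.decay} depend only on the time scale $1/a$ of the ergodic averages. In particular, for finite chains they do not depend on the number of states.

\begin{example}
Let $(Z_t)$ rotate on $\CT$ with unit speed and jump by the angle $2\pi\theta$ at rate one. Considering only paths without jumps, we see that $R(1)$ satisfies Doeblin's condition. The generator on $C(\CT)$ is a bounded perturbation of $d/dx$, so it has compact resolvent. Its eigenvalues $in+e^{2\pi in\theta}-1$, $n \in \CZ$, have real parts $-2\sin^2(\pi n\theta)$. By Corollary \ref{c.bt}, the rate $O(t^{-1/\alpha})$ holds if and only if $\inf_{n\geq1}n^{\alpha/2}\dist(n\theta,\CZ)>0$.
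\end{example}

We do not know whether Theorem \ref{t.decay} remains true on every Banach lattice when $P$ is allowed to have arbitrary rank.

\section{Norm Continuity of Transition Semigroups}\label{s.levy}

For a complex measure $\mu$ on $\CR$ we put $\hat\mu(\xi)=\int e^{i\xi x}\,d\mu(x)$. We call $\hat\mu$ the \emph{symbol} of the convolution operator $f\mapsto\int f(\cdot+x)\,d\mu(x)$. On each of the spaces $C(\CT)$, $L^1(\CT)$ and $B_b(\CT)$, the norm of this operator is the total variation of the image of $\mu$ in $\CT$. The norms in the next theorem may thus be taken on any of them.

\begin{thm}\label{t.levy}
Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded, with $g(s)=o(\log s)$ as $s\to\infty$. Then there is a L\'evy process on $\CT$ whose transition semigroup $\bT$, a Markov $C_0$-semigroup on $C(\CT)$ and on $L^1(\CT)$, has the following properties.
\begin{enumerate}
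\item[(i)] $\|R(\lambda)\|\le1/g(|\Im\lambda|)$ whenever $\Re\lambda\geq0$ and $|\Im\lambda|$ is large enough.
\item[(ii)] For $\Re\lambda>0$ the operator $R(\lambda)$ is compact and strong Feller. The semigroup is Abel ergodic, and $\sup\{\Re\lambda:\lambda\in\sigma(\cA)\setminus\{0\}\}<0$.
\item[(iii)] For every $t\geq0$,
\[ \limsup_{h\downarrow0}\|T(t+h)-T(t)\|=2\qquad\text{and}\qquad\|T(t)-P\|=2 . \]
No operator $T(t)$ is compact or strong Feller.
\end{enumerate}
\end{thm}

\begin{rem}
The condition on $g$ is optimal. If the resolvent of a bounded $C_0$-semigroup is $O(1/\log|s|)$ along a vertical line in the right half-plane, then the semigroup is eventually differentiable, and hence eventually norm continuous, see \cite[Section 2.4]{pazy}.

Note also that the restriction of $\bT$ to $\ker P$ has bounded resolvent on the closed right half-plane, but is not exponentially stable. So the Gearhart--Pr\"uss theorem \cite{pruess} has no analogue for the convergence of Markov processes in total variation.
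\end{rem}

The first ingredient of the proof describes the effect of a dominant drift. It is a consequence of the classical Carlson--Beurling inequality.

\begin{lem}\label{l.drift}
Let $v>0$, let $\psi:\CR\to\CC$ be Lipschitz continuous with constant $v/2$, and put $\phi(\xi)=iv\xi-\psi(\xi)$. If $d:=\dist(\lambda,\phi(\CR))>0$, then $(\lambda-\phi)^{-1}=\hat k$ for some $k\in L^1(\CR)$ with $\|k\|_1\le5/d$.
\end{lem}

\begin{proof}
Let $f=(\lambda-\phi)^{-1}$ and choose $\xi_0$ with $|\lambda-\phi(\xi_0)|=d$. Then
\[ \tfrac v2|\xi-\xi_0|\le|\phi(\xi)-\phi(\xi_0)|\le2|\lambda-\phi(\xi)| . \]
Hence $|f(\xi)|\le\min\{d^{-1},4v^{-1}|\xi-\xi_0|^{-1}\}$, which gives $\|f\|_2^2\le16/(vd)$. Moreover, $|f'|\le\frac{3v}2|f|^2\le\frac{3v}{2d}|f|$ almost everywhere. Thus $\|f\|_2\|f'\|_2\le24/d^2$. By Plancherel's theorem, $f=\hat k$ with $k,xk\in L^2(\CR)$. For $b>0$, the Cauchy--Schwarz inequality with weight $b^2+x^2$ yields
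\[ \|k\|_1^2\le\frac\pi b\big(b^2\|k\|_2^2+\|xk\|_2^2\big)=\frac12\big(b\|f\|_2^2+b^{-1}\|f'\|_2^2\big). \]
Minimizing over $b$, we find $\|k\|_1^2\le\|f\|_2\|f'\|_2\le24/d^2$.
\end{proof}

Suppose that $\phi$ is as in the lemma, with $\Re\phi\le0$, and that $e^{t\phi}$ are the symbols of a bounded $C_0$-semigroup on $C(\CT)$, $L^1(\CT)$ or $L^p(\CR)$. For $\Re\lambda>0$ the operator $R(\lambda)$ is then the convolution with $k$, as one sees by testing on trigonometric polynomials or on $L^2\cap L^p$. Since a resolvent is unbounded near the spectrum, the estimate extends to the imaginary axis. Thus
\begin{equation}\label{eq.drift}
\lambda\notin\sigma(\cA)\quad\text{and}\quad\|R(\lambda)\|\le\frac5{\dist(\lambda,\phi(\CR))}\qquad(\Re\lambda\geq0,\ \lambda\notin\phi(\CR)).
\end{equation}

It remains to find jumps which damp all high frequencies and yet leave the transition probabilities singular. They must stay just below the logarithmic threshold of {\sc Hartman} and {\sc Wintner} \cite{hw} for the existence of densities. We use the random construction known from the work of {\sc Alon} and {\sc Roichman} \cite{ar} on expanders: logarithmically many jump sizes suffice to damp a whole range of frequencies.

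\begin{lem}\label{l.random}
For every integer $n\geq1$ there is a probability measure $\nu$, carried by at most $512n$ points of $(0,2e^{-n}]$, such that $\Re\hat\nu(\xi)\le3/4$ for $e^n\le|\xi|\le e^{2n}$.
\end{lem}

\begin{proof}
Let $q=512n$, let $y_1,\dots,y_q$ be independent and uniformly distributed on $(0,2]$, and put $f(\zeta)=q^{-1}\sum_j\cos(\zeta y_j)$. For $\zeta\geq1$ we have $\mathbb Ef(\zeta)=\sin(2\zeta)/(2\zeta)\le1/2$. By Hoeffding's inequality, $\mathbb P(f(\zeta)>5/8)\le e^{-q/128}=e^{-4n}$. The grid $\frac1{16}\CZ\cap[1,e^n]$ has at most $16e^n<e^{4n}$ points, so for some choice of the $y_j$ we have $f\le5/8$ on the grid. As $|f'|\le2$, it follows that $f\le3/4$ on $[1,e^n]$. Take $\nu=q^{-1}\sum_j\delta_{e^{-n}y_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.levy}]
Let $\nu_k$ be the measure of Lemma \ref{l.random} for $n=2^k$, and put $r_k=20\,g(3\exp(2^{k+1}))$. Then $r_k=o(2^k)$. Choose $k_0$ so large that
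\[ \Pi:=\sum_{k\geq k_0}r_k\nu_k\qquad\text{satisfies}\qquad\int x\,d\Pi(x)\le\sum_{k\geq k_0}2r_k\exp(-2^k)\le\frac12 . \]
Let $J^k$ be independent compound Poisson processes with rates $r_k$ and jump distributions $\nu_k$. Put
\[ Z_t=t+\sum_{k\geq k_0}J^k_t,\qquad T(t)f(x)=\mathbb Ef(x+Z_t)\quad(x\in\CT). \]
The symbol of $T(t)$ is $e^{t\phi}$, where $\phi(\xi)=i\xi-\psi(\xi)$ and $\psi(\xi)=\int(1-e^{i\xi x})\,d\Pi(x)$. Since $\psi$ has Lipschitz constant $1/2$, Lemma \ref{l.drift} applies with $v=1$. If $\exp(2^k)\le|\xi|\le\exp(2^{k+1})$ and $k\geq k_0$, then
\begin{equation}\label{eq.damping}
\Re\psi(\xi)\geq r_k/4\geq5g(3|\xi|).
\end{equation}

(i) Let $\Re\lambda\geq0$ and let $s=|\Im\lambda|$ be large. If $|\xi|\le s/3$, then $|\phi(\xi)|\le s/2$, so $|\lambda-\phi(\xi)|\geq s/2\geq5g(s)$. If $|\xi|>s/3$, then $|\lambda-\phi(\xi)|\geq\Re\psi(\xi)\geq5g(s)$ by \eqref{eq.damping}. Now use \eqref{eq.drift}.

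(ii) By Lemma \ref{l.drift}, $R(\lambda)$ is the convolution with an integrable function. It is therefore compact and maps $B_b(\CT)$ into $C(\CT)$. Hence $\sigma(\cA)$ consists of the eigenvalues $\phi(n)$, $n\in\CZ$. We have $\Re\phi(n)<0$ for $n\neq0$, because $\Pi$ has arbitrarily small positive atoms, and $\Re\phi(n)\to-\infty$ by \eqref{eq.damping}. The pole at $0$ is simple as $\bT$ is bounded. Its residue $P$ is the convolution with normalized Lebesgue measure.

(iii) Fix $t\geq0$. We claim that the law of $Z_t$ is singular with respect to Lebesgue measure. Choose $\eps\in(0,1)$ with $\eps\log(2^{11}e/\eps)\le1/2$, and let $k\to\infty$.

The expected number of jumps of $\sum_{j\le k}J^j$ up to time $t$ is $t\sum_{j\le k}r_j=o(2^k)$. With probability tending to one there are thus at most $l=\lfloor\eps2^k\rfloor$ such jumps. Their sizes lie in a fixed set of at most $q=2^{10+k}$ numbers. The number of sums of at most $l$ elements of this set, with repetitions allowed, is bounded by
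\[ \binom{q+l}{l}\le\Big(\frac{2^{11+k}e}{l}\Big)^l\le\Big(\frac{2^{11}e}\eps\Big)^{\eps2^k}\le\exp(2^{k-1}). \]
The remaining jumps satisfy
\[ \mathbb E\sum_{j>k}J_t^j\le t\sum_{j>k}2r_j\exp(-2^j)=o(\exp(-2^k)), \]
so their sum is at most $\exp(-2^k)$ with probability tending to one. Hence there are sets $B_k\subset\CR$, each a union of at most $\exp(2^{k-1})$ intervals of length $\exp(-2^k)$, such that $\mathbb P(Z_t\in B_k)\to1$. The set $\limsup_kB_k$ is a Lebesgue null set which contains $Z_t$ almost surely. This proves the claim. We denote the image of this set in $\CT$ by $B$; it is again a null set.

It follows at once that $\|T(t)-P\|=2$. For $b>0$, the operator $bR(b)T(t)$ is the convolution with an absolutely continuous probability measure. Thus
\[ 2=\|bR(b)T(t)-T(t)\|\le\int_0^\infty be^{-bh}\|T(t+h)-T(t)\|\,dh . \]
Letting $b\to\infty$, we obtain the first assertion in (iii). It implies that $T(t)$ is not compact, since otherwise $(T(h)-I)T(t)\to0$ in norm. Finally, $T(t)\one_B$ vanishes almost everywhere and equals $1$ at the origin, so it is not continuous.
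\end{proof}

\section{Norm Continuity on $L^p$}\label{s.lp}

For $1<p<\infty$ there is no positive counterexample on $L^p$, by \cite{gw}. However, Lemma \ref{l.drift} does not use positivity, and we may apply it to signed kernels.

\begin{thm}\label{t.lp}
Let $1<p<\infty$ and $p\neq2$. There is a $C_0$-semigroup $\bT$ of contractions on $L^p(0,1)$ whose resolvent exists on the closed right half-plane and satisfies $\|R(\lambda)\|\to0$ as $|\lambda|\to\infty$ there, while
\[ \|T(t)\|=1\qquad\text{and}\qquad\limsup_{h\downarrow0}\|T(t+h)-T(t)\|\geq1\qquad\text{for all }t\geq0 . \]
\end{thm}

\begin{proof}
{\it Step 1 --} Define $B$ on $\ell^p(\CZ)$ by $(Bx)_j=x_{j+1}-x_{j-1}$, and let $\gamma=\lim_{t\downarrow0}t^{-1}\log\|e^{tB}\|$ be its logarithmic norm. Then $\|e^{tB}\|\le e^{\gamma t}$ for $t\geq0$. For $x=e_0+be_1$ with $b>0$, the derivative of $\|e^{tB}x\|_p^p$ at $t=0$ is $p(b-b^{p-1})$. As $p\neq2$, this is positive for a suitable $b$. Hence $\gamma>0$.

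For $\tau>0$ let $B_\tau f=f(\cdot+\tau)-f(\cdot-\tau)$ on $L^p(\CR)$. This operator has symbol $2i\sin(\tau\xi)$. It acts as $B$ on each sequence $(f(x+j\tau))_{j\in\CZ}$, so that $B_\tau-\gamma$ generates a contraction semigroup.

{\it Step 2 --} Fix $n\in\CN$. For rationally independent $\tau_1,\dots,\tau_q>0$, consider the contraction semigroup
\[ V(t)=\prod_{j=1}^q\exp\Big(\frac{nt}q(B_{\tau_j}-\gamma)\Big). \]
We have $V(n)f=\sum_{k\in\CZ^q}c_kf(\cdot+k\cdot\tau)$, where $c\in\ell^1(\CZ^q)$ and where $(Wx)_l=\sum_kc_kx_{l+k}$ is the $q$-th tensor power of $\exp(n^2q^{-1}(B-\gamma))$ on $\ell^p(\CZ^q)$.

We claim that $\|V(n)\|\geq\|W\|$. This holds for any coefficients $c\in\ell^1(\CZ^q)$, and by approximation it suffices to prove it for finitely supported $c$. Given a finitely supported $x\neq0$, put $f=\sum_lx_l\one_{[l\cdot\tau,\,l\cdot\tau+\eps]}$. The points $l\cdot\tau$ are distinct. So for small $\eps$ the finitely many intervals which occur in $f$ or in its image are disjoint, and the image has norm $\|f\|\,\|Wx\|/\|x\|$. The claim follows.

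Testing $W$ on tensor products, we obtain
\[ \|V(n)\|\geq\big(e^{-\gamma n^2/q}\|e^{n^2B/q}\|\big)^q . \]
By the definition of $\gamma$, the right hand side tends to $1$ as $q\to\infty$. Fix $q$ and $\tau$ with $\|V(n)\|>1-1/n$.

{\it Step 3 --} Multiply $V(t)$ by the Poisson semigroup with symbol $e^{-t\eps_n|\xi|}$. By strong continuity we can choose $\eps_n>0$ so small that the product still has norm greater than $1-1/n$ at $t=n$. Its symbol is $e^{-t\psi_n}$, where
\[ \psi_n(\xi)=n\gamma+\eps_n|\xi|-\frac{2in}q\sum_{j=1}^q\sin(\tau_j\xi). \]
Let $v_n$ be twice the Lipschitz constant of $\psi_n$, and multiply also by the translation by $v_nt$. This yields a contraction semigroup $\bT_n$ with symbols $e^{t\phi_n}$, where $\phi_n(\xi)=iv_n\xi-\psi_n(\xi)$. Translations are isometries, so $\|T_n(t)\|>1-1/n$ for $t\le n$. Since $\Re\phi_n(\xi)=-n\gamma-\eps_n|\xi|$, estimate \eqref{eq.drift} shows that on the closed right half-plane
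\[ \|R_n(\lambda)\|\le\frac5{n\gamma},\qquad\text{and}\qquad\|R_n(\lambda)\|\to0\quad\text{as }|\lambda|\to\infty . \]

{\it Step 4 --} Let $\bT$ be the direct sum of the semigroups $\bT_n$ on $\ell^p(\CN;L^p(\CR))$, a space which is isometrically isomorphic to $L^p(0,1)$. Then $\|T(t)\|=1$, and $\|R(\lambda)\|=\sup_n\|R_n(\lambda)\|$ has the asserted decay. For every $b>0$,
\[ \|bR(b)T(t)-T(t)\|\geq\limsup_{n\to\infty}\Big(\|T_n(t)\|-\frac{5b}{n\gamma}\Big)=1 . \]
We conclude by letting $b\to\infty$, as in the proof of Theorem \ref{t.levy}.
\end{proof}

Combining Theorems \ref{t.levy} and \ref{t.lp} with the positive results of \cite{you} and \cite{gw}, we arrive at a complete answer to the norm continuity problem on these spaces.

\begin{cor}
Let $1\le p<\infty$. Condition \eqref{eq.pazy} implies norm continuity for $t>0$
\begin{enumerate}
\item[(i)] for all $C_0$-semigroups on $L^p(0,1)$ if and only if $p=2$;
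\item[(ii)] for all positive $C_0$-semigroups on $L^p(0,1)$ if and only if $p>1$.
\end{enumerate}
\end{cor}

\end{document}
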